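# Minimal generating sets of moves for branched spines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muramatsu, Suzuki and Taguchi showed that the sixteen Matveev–Piergallini moves and the four pure sliding moves on branched spines are generated by five of them. We determine all generating subsets of these twenty moves. There are exactly 90 minimal ones: 19 with three elements and 71 with four. Consequently, combed 3-manifolds are presented by three moves, one of which is the primary pentagon move, and we prove that no two of the twenty suffice. We also reduce the number of moves in a calculus without side conditions from seventeen to six.

## 1. Introduction

### 1.1 The moves

Branched spines, or normal o-graphs, are dual to *ordered triangulations*. These consist of oriented tetrahedra with ordered vertices, glued by order-preserving, orientation-reversing maps of faces. A tetrahedron has sign $+$ if its order gives its orientation, and $d_k$ denotes its face opposite vertex $k$. Let $\partial_k$ be the facet of the simplex $01234$ that omits $k$.

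* The move $M_{ij}^\varepsilon$, $\varepsilon=\pm$, replaces $\partial_i\cup\partial_j$ (the *2-side*) by the other three facets (the *3-side*), creating the edge $ij$. The sign of $\partial_k$ is $-\varepsilon(-1)^k$ on the 2-side and $\varepsilon(-1)^k$ on the 3-side. The sixteen *MP moves* are those with $ij\ne01,34$.
* The *lune* $L_{ij}$ cuts along two triangles sharing an edge and inserts a *pillow*: two copies of $0123$ of opposite signs, glued along the two faces containing $ij$. The four *pure sliding moves* are $L_{02},L_{13},L_{03},L_{12}$.

In the notation of [MST], the primary MP move is $M_{13}^-$, and $M_{04}^\pm$ are the cyclic moves C3, D3. The lunes $L_{02},L_{13}$ are ps-I, ps-II in some order, $L_{03}$ is ps-III, and $L_{12}$ is ps-IV.

The *support* of a move is its bipyramid or its pair of triangles. A set $S$ of moves *derives* a move if moves of $S$ and their inverses turn one side into the other inside the support, fixing the boundary. This is how moves are derived in [MST], and in [P] for Reidemeister moves. We call $S$ *generating* if it derives all twenty moves.

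### 1.2 Previous results

* Benedetti and Petronio [BP1, Theorem 1.4.1] proved that combed 3-manifolds correspond bijectively to closed normal o-graphs modulo seventeen moves: the MP moves and one 0–2 move. They later showed that the 0–2 move is unnecessary between spines that each admit some MP move [BP2, §3].
* Muramatsu, Suzuki and Taguchi [MST, Theorem 2.3, Corollary 2.4] proved that the primary MP move and the four lunes are generating, and that these five moves present combed 3-manifolds. The latter statement is equivalent to a theorem of Ishii [I]. Lunes on o-graphs carry a global side condition. The version without such conditions uses sixteen moves to derive the MP moves [MST, Corollary 2.8].
* Garoufalidis, Kashaev and Suzuki [GKS, Theorem 2] presented closed 3-manifolds by seven moves: any one ordered 2–3 move, the four lunes, and the two *bumping* lunes $L_{01},L_{23}$. Their intermediate o-graphs need not be closed.

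### 1.3 New results

Put
$$F^\varepsilon=\{M_{02}^\varepsilon,M_{03}^\varepsilon,M_{04}^\varepsilon,M_{14}^\varepsilon,M_{24}^\varepsilon,M_{12}^{-\varepsilon},M_{13}^{-\varepsilon},M_{23}^{-\varepsilon}\},\qquad F^0=\{L_{02},L_{13}\},$$
$$A=\{L_{02},M_{02}^+,M_{02}^-\},\qquad A'=\{L_{13},M_{24}^+,M_{24}^-\}.$$
We call $F^+,F^-,F^0$ the three *classes*.

**Theorem 1.** *A subset $S$ of the twenty moves is generating if and only if:*

1. *$L_{12}\in S$;*
2. *$S$ contains one of $L_{03},M_{04}^+,M_{04}^-$;*
3. *$S$ meets at least two classes;*
4. *$S\setminus\{L_{12},L_{03}\}$ is contained in neither $A$ nor $A'$.*

*The minimal generating sets are:*

* *the 19 triples $\{L_{12},M_{04}^\varepsilon,X\}$ with $X\in F^{-\varepsilon}\cup F^0$;*
* *the 71 quadruples $\{L_{12},L_{03},X,Y\}$, where $X,Y\ne M_{04}^\pm$ lie in different classes and are neither both in $A$ nor both in $A'$.*

**Theorem 2.** *Combed 3-manifolds correspond bijectively to closed normal o-graphs modulo the primary MP move, $M_{04}^-$ and ps-IV. No two of the twenty moves generate this equivalence relation, even by non-local sequences.*

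**Corollary 3.** *(a) The primary MP move and a set of pure sliding moves derive all MP moves if and only if that set contains ps-III, ps-IV and at least one of ps-I, ps-II.*

*(b) The seven moves of [GKS] can be replaced by five: those of Theorem 2 and the two bumping lunes.*

A *kink* is the move $L_{12}$ performed on two parallel copies of one triangle, along their common long edge. There are two kinks. Each inserts two crossings into one edge of an o-graph, with no side condition.

**Theorem 4.** *The two kinks and $M_{04}^-,M_{12}^+,M_{12}^-,M_{23}^+$ derive all MP moves. These six moves also present combed 3-manifolds.*

We do not claim that six is optimal in Theorem 4.

## 2. Tools

**Pictures and labels.** A *picture* is anything obtained from the support of a move by moves inside it. Dually, it is a piece of spine. As usual, an inverse lune must merge two different regions, so all regions remain discs.

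Give the vertices of the support distinct *labels*. Moves preserve this labelling and introduce no new labels. Edges are labelled by ordered pairs, and only regions with equal labels can merge. Hence a derivation remains valid inside any larger picture or triangulation, and derivations can be composed. We write $\sim$ for equivalence under the moves currently available.

There are two symmetries. *Mirroring* changes $\varepsilon$. *Reversal* of all orders sends $M_{ij}^\varepsilon$ to $M_{4-j,4-i}^\varepsilon$ and interchanges $L_{02}$ and $L_{13}$.

**Paths.** The region dual to an edge $xy$, with $x<y$, is a polygon. Its *sides* are the triangles $xyp$ around the edge, and its *corners* are the tetrahedra. A side has type $b$, $m$ or $a$ according as $p<x$, $x<p<y$ or $y<p$.

We traverse the boundary so that $(x,y,p,q)$ is positively oriented at a corner from $p$ to $q$. A *path* is written as its word of types, with $\nearrow$ or $\searrow$ between equal letters to record the order. The corners $am,mb,ba,\nearrow$ are positive tetrahedra, and $ma,bm,ab,\searrow$ are negative.

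A lune is specified by a *chord* of a region. Chords joining types $(b,m)$, $(m,a)$, $(b,a)$, $(m,m)$ give $L_{02},L_{13},L_{03},L_{12}$ respectively. In the last case we may choose which end is lower. The two ends may lie on parallel copies of one triangle.

**Kinks.** A kink inserts a tetrahedron with outer faces $d_1,d_2$, together with a second tetrahedron whose faces $d_1,d_2$ are glued to each other. The two kinks differ in which way $d_1$ faces. Choosing the kink on a triangle, we can therefore:

* replace its $b$-side by a path beginning with $bm$, or by one ending with $mb$;
* replace its $a$-side by a path beginning with $am$, or by one ending with $ma$;
* replace its $m$-side by $m\nearrow m$ or by $m\searrow m$.

In the next lemma, number $x,y,p,q,r$ by their ranks $0,\dots,4$, and put
$$\varepsilon(pqr)=(-1)^{p+q+r}\operatorname{sgn}(p,q,r).$$

**Lemma 2.1.**

(a) *A path $pqr$ through two distinct tetrahedra is the 2-side of $M_{pr}^{\varepsilon}$, where $\varepsilon=\varepsilon(pqr)$. This move shortens the path to the corner $pr$.*

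(b) (Exchange) *This move equals the lune joining the ends of the path, followed by the inverse of $M_{xy}^{-\varepsilon}$.*

(c) (Slide) *If $qr$ is a corner and $p$ is a further side, the lunes along $pq$ and $pr$ differ by $M_{pr}^\varepsilon$ and the inverse of $M_{pq}^\varepsilon$, where $\varepsilon=\varepsilon(pqr)$.*

(d) *The lune $L_{03}$ across a single corner equals a lune $L_{12}$ across the opposite corner of that tetrahedron.*

*Proof.* (a) The new tetrahedron $xypr=\partial_q$ has sign $\operatorname{sgn}(x,y,p,r)$. So $\varepsilon=\operatorname{sgn}(q,x,y,p,r)=\varepsilon(pqr)$.

(b) The lune inserts two copies of $\partial_q$. The inner one and $\partial_p,\partial_r$ surround $xy$. The inverse move replaces these three by $\partial_x,\partial_y$.

(c) The lune along $pq$ produces a path $pqr$. After $M_{pr}^\varepsilon$, the edge $pq$ lies in $xypq$, $xpqr$, $ypqr$. Removing it leaves $xyqr$ and the pillow on $xypr$.

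(d) Both moves replace the tetrahedron $T$ by the same chain $T,\bar T,T$. ∎

Exchange is the mechanism of [MST, Lemma 2.6]; see also [CRS, Lemma 3.15]. Parts (c) and (d) are branched forms of classical facts [M, §1.2].

We will use these instances of (a):

| Path | $amb$ | $bma$ | $mb\nearrow b$ | $ab\nearrow b$ | $a\searrow am$ | $a\searrow ab$ | $bm\nearrow m$ |
|---|---|---|---|---|---|---|---|
| $pqr$ | 420 | 024 | 301 | 401 | 431 | 430 | 023 |
| Move | $M_{04}^-$ | $M_{04}^+$ | $M_{13}^+$ | $M_{14}^-$ | $M_{14}^-$ | $M_{04}^+$ | $M_{03}^-$ |

**Lemma 2.2.** *Suppose $L_{12}$ is available across single corners. Let a path in a picture $P$ join boundary faces of types $a$ and $b$. If $P\sim P'$ and the path becomes a single corner in $P'$, then the lune joining its ends is available in $P$.*

*Proof.* Attach the pillow $W$ to the outside of those two faces. By Lemma 2.1(d), $P\cup W\sim P'\cup W\sim P'\sim P$. ∎

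## 3. The generating triples

**Lemma 3.1.** *The moves $L_{12},M_{04}^-$ derive $M_{12}^+,M_{13}^+,M_{23}^+,M_{14}^-,M_{03}^-$, and the lune joining the ends of a path $a\searrow ab$. The only instances of $L_{12}$ needed are kinks and chords joining the ends of a path of $m$-sides.*

*Proof.* Exchange with $xy=04$ gives the first three moves.

Next, a corner $ab$ can be expanded to $amb$. Write its negative tetrahedron as $0134$, so that the edge is $13$. A kink on $034$ attaches a positive tetrahedron $0234$ by its face $d_1$. Then $M_{12}^+$ gives the expansion.

Using the expansion, $M_{13}^+$ and $M_{04}^-$ in turn, we get
$$ab\nearrow b\ \longrightarrow\ amb\nearrow b\ \longrightarrow\ amb\ \longrightarrow\ ab.$$
Lemma 2.2 provides the lune joining the ends of $ab\nearrow b$. Exchange with $M_{23}^+$ now gives $M_{14}^-$, and reversal gives $M_{03}^-$.

Finally, the expansion, $M_{14}^-$ and $M_{04}^-$ give
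$$a\searrow ab\ \longrightarrow\ a\searrow amb\ \longrightarrow\ amb\ \longrightarrow\ ab,$$
and Lemma 2.2 applies again. ∎

**Lemma 3.2.** *The moves $L_{12},M_{04}^-,M_{13}^-$ derive $L_{03}$.*

*Proof.* Let $E$ denote the support of a lune, with no tetrahedra. A *half-lune of type $pq$* is a picture $W\sim E$ in which the two triangles are joined, on one side, by a single corner $pq$. Thus $W=T\cup Z$, where $T$ is one tetrahedron of the pillow and a block $Z$ takes the place of the other. A half-lune can be inserted along any chord of the appropriate type.

*Step 1: there is a half-lune of type $bm$.* Use a kink to make the $b$-side begin with $bm$. Join the new $m$-side to the given one by $L_{12}$, choosing the order that produces $bm\nearrow m$. Then $M_{03}^-$ shortens this path to $bm$.

*Step 2: a substitute for the lune on $bma$.* Let $B=\partial_0^-\cup\partial_4^-$, where superscripts are signs. The path in $B$ around $13$ is $bma$, and the path around $12$ is $a\searrow ab$. Perform the following operations.

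1. By Lemma 3.1, attach a pillow $\partial_3^+\cup\partial_3^-$ to the faces $012,124$. The tetrahedron adjacent to $B$ is $\partial_3^+$.
2. The path around $14$ now runs from $134$ through $\partial_0^-$ and $\partial_3^+$ to $014$. Insert the half-lune of Step 1 on these two faces. It is $\partial_2^-\cup Z$, and $\partial_2^-$ closes up the path.
3. The edge $14$ is now surrounded by $\partial_0^-,\partial_2^-,\partial_3^+$. The inverse of $M_{14}^-$ replaces them by $\partial_1^-,\partial_4^+$.
4. The tetrahedra $\partial_4^+$ and $\partial_4^-$ are glued along $012,123$. Remove them by the inverse of $L_{12}$. This merges an interior edge $03$ with the boundary edge $03$, and leaves $\partial_1^-\cup\partial_3^-\cup Z$.
5. Apply $M_{13}^-$ to $\partial_1^-\cup\partial_3^-$.

The result is $B\cup W$, where $W=\partial_2^-\cup Z$. Here $\partial_2^-$ is attached to $B$ along $013,134$, and $Z$ is attached to $\partial_2^-$ along $014,034$. So $B\sim B\cup W$, and $W$ presents a single corner $ab$ towards $B$.

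*Step 3.* Now let $E$ be the support of $L_{03}$. Use a kink to make its $a$-side end with $ma$. Insert the half-lune of Step 1 between the $b$-side and this $m$-side. We obtain $C\sim E$ in which the two triangles are joined on one side by a path $bma$, that is, by a copy of $B$. Step 2 gives
$$E\sim C\sim C\cup W\sim E\cup W=W.$$
Hence $W$ is a half-lune of type $ab$. Let $Q$ be the pillow of $L_{03}$, attached on the side of that corner. By Lemma 2.1(d), $Q=E\cup Q\sim W\cup Q\sim W\sim E$. ∎

**Lemma 3.3.** *The moves $L_{12}$, $M_{23}^\varepsilon$ and either of $M_{02}^\varepsilon,M_{03}^\varepsilon$ derive $L_{02}$.*

*Proof.* Use a kink to make the $b$-side begin with $bm$ or end with $mb$. Join the given $m$-side to the new one by $L_{12}$. Slide the chord across that corner, out of the kink, and remove the kink.

The two kinks and the two orders give slides with $pqr=203,230,320,302$. The first two use $M_{23},M_{02}$, with $\varepsilon=+,-$ respectively. The last two use $M_{23},M_{03}$, with $\varepsilon=+,-$ respectively. So one of the four choices is available. ∎

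**Proposition 3.4.** *If $X\in F^{-\varepsilon}\cup F^0$, then $\{L_{12},M_{04}^\varepsilon,X\}$ is generating.*

*Proof.* By mirroring, assume $\varepsilon=-$. In the presence of the moves of Lemma 3.1,
$$M_{02}^+\Rightarrow L_{02}\Rightarrow M_{03}^+\Rightarrow M_{12}^-\Rightarrow M_{04}^+\Rightarrow M_{13}^-.$$
The first implication is Lemma 3.3. The others are exchanges with $xy=14,03,12,04$, and the one with $xy=12$ uses the lune on $a\searrow ab$. This chain and its reversal contain every possible $X$, so we have $M_{13}^-$.

Lemma 3.2 gives $L_{03}$, and exchange gives $M_{04}^+$. Lemma 3.1 and its mirror give all MP moves except $M_{02}^\pm,M_{24}^\pm$. Lemma 3.3 and its reversal give $L_{02},L_{13}$. Exchange with $xy=13$ gives the remaining four moves. ∎

## 4. An exceptional quadruple

**Lemma 4.1.** *Let $Y\in F^\varepsilon\setminus(A\cup A')$ and $X\in F^{-\varepsilon}\cup F^0$. Then $\{L_{12},L_{03},X,Y\}$ is generating.*

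*Proof.* Exchange using $L_{12}$ derives $M_{12}^{-\varepsilon}$ from $M_{03}^\varepsilon$, and $M_{23}^{-\varepsilon}$ from $M_{14}^\varepsilon$. Exchange using $L_{03}$ derives $M_{04}^\varepsilon$ from any of $M_{12}^{-\varepsilon},M_{13}^{-\varepsilon},M_{23}^{-\varepsilon}$. Apply Proposition 3.4. ∎

**Proposition 4.2.** *The set $S=\{L_{12},L_{03},M_{02}^+,M_{24}^-\}$ is generating.*

*Proof.* By Lemma 4.1 it suffices to derive $M_{13}^+$. Let $\sigma,\tau$ be the labels of the first and last vertices of its support. We work in the pictures obtainable from that support by the twenty moves. In these pictures no edge ends at $\sigma$ or starts at $\tau$.

*Step 1: chains.* Say that a triangle *links* the two edges issuing from its first vertex. We claim that every edge not starting at $\sigma$ is joined by a chain of links to an edge having a $b$-side.

This holds initially. On both sides of each of the twenty moves, and for each vertex $v$ but the last, inspection shows:

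* the edges issuing from $v$ include a boundary edge, and are all joined by chains of links;
* one of them has a $b$-side exactly when $v$ is not the first vertex.

Chains can therefore be rerouted through any move, which proves the claim.

*Step 2: transporting a $b$-side.* Suppose a triangle $xpy$ links distinct edges $e,e'$, and $e$ has a $b$-side.

If $e=xp$, apply $L_{03}$ between that side and $xpy$. The pillow $wxpy$ provides a $b$-side of $e'=xy$.

If $e=xy$, make a kink on its $b$-side $wxy$. This creates triangles $wxx'$ and $xx'y$. Apply $L_{12}$ between $xx'y$ and $xpy$ to create a triangle $xx'p$. Since $xx'$ has a $b$-side, the first case gives a $b$-side of $e'=xp$.

These operations do not separate the old sides of any region other than $e$. So they can be iterated along a chain of distinct edges. Steps 1 and 2 have reversed versions for $a$-sides and $\tau$.

*Step 3: $S$ realizes every instance of $M_{13}^+$ involving neither $\sigma$ nor $\tau$.* Write its 2-side as $B=0234^+\cup0124^+$. We modify only the outside of $B$.

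First transport a $b$-side to the edge $01$. The chain can avoid the internal face $024$: as a link it can be replaced by $023,034$, and as a $b$-side by $124$. Then $L_{03}$ attaches a tetrahedron $w012$ to $B$.

Next transport an $a$-side to $34$, avoiding $024$ and $012$. As reversed links, these can be replaced by $034,234$ and by $w02,w12$. As $a$-sides, they can be replaced by $023$ and $014$. Then $L_{03}$ attaches $0345$ to $B$.

Two further lunes $L_{03}$ attach $w023$ along $w02,023$, and then $w035$ along $w03,035$. Apply $M_{24}^-$ in the simplex $w0235$ and then in $w0125$. Now $B$ has attached to it
$$C=0345^-\cup0235^-\cup0125^-.$$

To use $C$, consider $2345^-\cup1245^-\cup0145^-$.

* Applying $M_{02}^+$ in the simplices $01245$, $02345$, in that order, gives $C\cup B$.
* Applying $M_{02}^+$ in $12345$, $01345$, $01235$, in that order, gives $C\cup1234^+\cup0134^+\cup0123^+$.

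So we can replace $B$ by its 3-side. Undoing the outside modifications completes Step 3.

*Step 4: allowing $\tau$, then $\sigma$.* The set $\{L_{12},L_{03},M_{13}^+,M_{02}^+\}$ is generating by Lemma 4.1, and derivations introduce no labels. Hence $S$ realizes every move involving neither $\sigma$ nor $\tau$.

Exchange obtains $M_{13}^-$ from $M_{02}^+$ and a lune on $\partial_4$. That lune cannot involve $\tau$. So $S$ realizes every $M_{13}^-$ not involving $\sigma$. Since $\{L_{12},L_{03},M_{13}^-,M_{24}^-\}$ is generating, $S$ realizes every move not involving $\sigma$.

Finally, exchange obtains $M_{13}^+$ from $M_{24}^-$ and a lune on $\partial_0$, which does not involve $\sigma$. ∎

## 5. Two obstructions

### 5.1 Curvature

Suppose that edges carry symbols $[e]$ which are respected by the moves, the two halves of a split edge having the same symbol. We will use labels or homotopy classes. For a tetrahedron $T=0123$, put
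$$H(T)=[02]+[13],\qquad D(T)=[03]+[12]-[02]-[13].$$
For real $s,t$, let $c_T=s$ if $T$ is positive and $c_T=t$ otherwise. Define the formal sum
$$K_{s,t}=\sum_T\Big(\tfrac12H(T)+c_TD(T)\Big)-\sum_e[e].$$
This is the angle excess of a generalized angle assignment, sorted by symbol.

**Lemma 5.1.** *Write $D_k=D(\partial_k)$, and let $T$ be the tetrahedron of a pillow. The changes in $K_{s,t}$ are as follows. For $M_{ij}^-$, interchange $s$ and $t$.*

| Move | Change |
|---|---|
| $M_{13}^+$ | $-sD_2$ |
| $M_{03}^+,\ M_{14}^+$ | $tD_2$ |
| $M_{04}^+$ | $(s+2t-1)D_2$ |
| $M_{12}^+$ | $-sD_2+(s+t-1)D_4$ |
| $M_{23}^+$ | $-sD_2+(s+t-1)D_0$ |
| $M_{02}^+$ | $tD_2+(s+t)D_4$ |
| $M_{24}^+$ | $tD_2+(s+t)D_0$ |
| $L_{02},\ L_{13}$ | $(s+t)D(T)$ |
| $L_{03},\ L_{12}$ | $(s+t-1)D(T)$ |

*Proof.* For $s=t=0$, the change under $M_{ij}^+$ is
$$[02]+[03]+[13]+[14]+[24]-H(\partial_i)-H(\partial_j)-[ij].$$
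This equals $-D_2,-D_4,-D_0$ for $ij=04,12,23$ respectively, and is zero otherwise.

The remaining change is $\sum c_kD_k$. On the 3-side, $c_k$ is $s$ for even $k$ and $t$ for odd $k$. On the 2-side it is $-t$ for even $k$ and $-s$ for odd $k$. Now use $D_1=D_0+D_2$ and $D_3=D_2+D_4$.

A lune $L_{ij}$ adds two tetrahedra of opposite signs, the edge $ij$, and a copy of the opposite edge. This gives the last two rows. ∎

### 5.2 Normal forms

In the dual graph of a triangulation, each vertex has a sign and four *ports* $0,1,2,3$, corresponding to the faces $d_k$. An edge has *type* $(k,l)$ if it joins ports $k$ and $l$. The *strands* pass through a vertex between ports $0,1$ or between ports $2,3$. They are the link components of the o-graph, and all twenty moves preserve them. A closed normal o-graph has one strand.

**Lemma 5.2.** *Let $R$ be $\{M_{02}^\pm,L_{02},L_{03},L_{12}\}$ or $\{M_{12}^\pm,L_{02},L_{13}\}$, or the reversal of either. Consider graphs that have no closed strand, or only one strand. Call a graph reduced if it contains no 3-side or pillow of a move in $R$. Two reduced graphs related by $R$ are isomorphic.*

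*Proof.* A *pattern* is a 3-side or pillow of a move in $R$. Reduce patterns by the inverse moves, ignoring conditions on regions and allowing a vertex-free circle. Reduction decreases the number of vertices. By Newman's lemma [N], a terminating, locally confluent system has unique normal forms. Vertex-disjoint reductions commute, so it suffices to examine overlaps.

The internal edges of the 3-sides are:

* for $M_{02}$: $\partial_1\partial_3$ of type $(2,1)$, $\partial_1\partial_4$ of type $(3,1)$, and $\partial_3\partial_4$ of type $(3,3)$;
* for $M_{12}$: $\partial_0\partial_3$ of type $(2,0)$, $\partial_0\partial_4$ of type $(3,0)$, and $\partial_3\partial_4$ of type $(3,3)$.

The pillow of $L_{ij}$ has edges $(k,k),(l,l)$, where $\{k,l\}$ is complementary to $\{i,j\}$.

*Two 3-sides.* Every vertex of a 3-side uses port 3, so overlapping 3-sides share an edge. Its type determines which ports of its ends carry the other two edges. Hence the 3-sides coincide.

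*A 3-side and a pillow.* For our sets $R$, the two ports used by a pillow meet the two ports used at any vertex of a 3-side. So overlapping patterns share an edge, necessarily $\partial_3\partial_4$. The second edge of the pillow must be $(0,0)$ for $M_{02}$ and $(1,1)$ for $M_{12}$. It closes a strand passing just once through each of the three vertices, contrary to hypothesis.

*Two distinct pillows.* If they have the same two vertices, these are joined by at least three edges of types $(k,k)$. This gives a closed strand passing just once through each, again excluded. Otherwise they form a chain $T,\bar T,T$, and both reductions give the same graph. ∎

## 6. Proofs of the main results

### Proof of Theorem 1

*Necessity of (1).* In the support of $L_{12}$, one region has two $m$-sides. Every other region has a single side, of type $a$ or $b$. No move other than $L_{12}$ applies.

For (2) and (3), work in a bipyramid with labels $0,\dots,4$. No edge ever ends at label 0 or starts at label 4. So an edge labelled $(0,4)$ in a move must join the first vertex of that move to the last.

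*Necessity of (2).* The edge from the first vertex to the last is present on both sides of every move except $L_{03}$ and $M_{04}^\pm$. The 2-side of $M_{04}^\pm$ has no edge labelled $(0,4)$, and the other moves cannot create one.

*Necessity of (3).* Lunes preserve the signed number of tetrahedra, while MP moves change it. So $S$ contains an MP move. By mirroring, it remains to exclude $S\subset F^-\cup\{L_{12},L_{03}\}$.

Take the coefficient of the label $(0,4)$ in $K_{0,1}$. The terms $D_0,D_4$ of Lemma 5.1 never contribute to it, so every move of $S$ preserves it. But $M_{13}^-$ changes it by $-1$.

*Necessity of (4).* Every pattern in Lemma 5.2 contains both signs. The two sides of $M_{13}^+$ are therefore distinct reduced graphs for $A\cup\{L_{12},L_{03}\}$ and for its reversal.

*Sufficiency.* Suppose (1)–(4) hold. If $S$ contains some $M_{04}^\varepsilon$, then (3) gives a triple covered by Proposition 3.4. Otherwise $L_{03}\in S$. If $S$ contains an MP move outside $A\cup A'$, then (3) gives a quadruple covered by Lemma 4.1.

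In the remaining case $S\setminus\{L_{12},L_{03}\}\subset A\cup A'$. By (3) and (4), $S$ contains $X\in A$ and $Y\in A'$ in different classes. If one is a lune, exchange derives a move $M_{13}^\pm$, and Lemma 4.1 applies. Otherwise $\{X,Y\}=\{M_{02}^\varepsilon,M_{24}^{-\varepsilon}\}$, and Proposition 4.2 or its mirror applies.

Thus every generating set contains a listed set, and no listed set contains another. There are $2\cdot10-1=19$ triples and $7\cdot7+2\cdot(7\cdot2)-6=71$ quadruples. ∎

### Proof of Theorem 2

Since $M_{13}^-\in F^+$, the stated triple is generating. The first assertion follows from [MST, Corollary 2.4].

For the second, note that after a kink any spine admits an MP move, on the outer face $d_1$ of the kink. So two lunes fail, because they preserve the signed number of tetrahedra. Two MP moves fail on a one-crossing closed o-graph $\Gamma$ (the abalone spine of $S^3$), which admits no MP move or inverse. By mirroring, it remains to consider pairs $\{M_{ij}^+,L\}$.

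Suppose first that either $ij\in\{02,24\}$ and $L\in\{L_{03},L_{12}\}$, or $ij\in\{12,23\}$ and $L\in\{L_{02},L_{13}\}$. The two edges of $\Gamma$ have types $(1,2)$ and $(0,3)$. Across one corner, perform a lune from the pair of lunes not containing $L$. The new edges all have types $(k,k)$, and the only pillows belong to that other pair.

There is no edge of type $(1,3)$ or $(0,2)$, hence no 3-side of $M_{02},M_{24},M_{12}$ or $M_{23}$. The proof of Lemma 5.2 applies equally to the subset $\{M_{ij}^\pm,L\}$ of $R$. For this subset both graphs are reduced, so the pair does not relate them.

Each remaining pair preserves some $K_{s,t}$:

| $L$ | $ij$ | $(s,t)$ |
|---|---|---|
| $L_{02},L_{13}$ | $02,03,13,14,24$ | $(0,0)$ |
| $L_{02},L_{13}$ | $04$ | $(-1,1)$ |
| $L_{03},L_{12}$ | $12,13,23$ | $(0,1)$ |
| $L_{03},L_{12}$ | $03,04,14$ | $(1,0)$ |

Take any closed normal o-graph of a manifold whose fundamental group $\pi$ is not free. Its triangulation has one vertex. Let $[e]\in\pi$ be the homotopy class of $e$. The coefficient of $1\in\pi$ in $K_{s,t}$ is then invariant under the pair.

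Some triangle has both short edges $g,h$ nontrivial in $\pi$. Otherwise the presentation of $\pi$ by edges and triangles would reduce to relations $e=1$ and $e=e'$, making $\pi$ free. A kink on this triangle creates a tetrahedron $T$ with
$$D(T)=[gh]+[1]-[g]-[h],$$
in which the coefficient of $1$ is positive. Across a corner of $T$, perform a lune from the pair not containing $L$. This changes $K_{s,t}$ by $\pm D(T)$, so $\{M_{ij}^+,L\}$ cannot realize it. ∎

### Proof of Corollary 3

(a) Sufficiency follows from Theorem 1. The proofs of necessity of (2) and (3) exhibit MP moves that cannot be derived, so $L_{03}$ and one of $L_{02},L_{13}$ are needed.

The moves $M_{13}^-,L_{02},L_{13},L_{03}$ only create edges parallel to existing directed edge paths. The 2-side of $M_{12}^\pm$ has no directed path from label 1 to label 2. Hence $L_{12}$ is needed too.

(b) Apply Theorem 1 to [GKS, Theorem 2]. Our derivations are valid in all o-graphs, closed or not. ∎

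## 7. Proof of Theorem 4

*The move $M_{23}^-$.* Write its 2-side as $0135^-\cup0145^+$. A kink attaches $0245^-$ along $045$. Apply, in order:

1. $M_{12}^-$ in the simplex $01245$;
2. $M_{23}^+$ in $01235$;
3. $M_{23}^+$ in $12345$;
4. the inverse of $M_{12}^+$ in $01234$;
5. the inverse of $M_{12}^+$ in $02345$.

The result is the 3-side $1345^-\cup0345^+\cup0134^-$, with $0245^-$ attached as before. Remove the kink.

*Chords joining the ends of a path of $m$-sides.* Start with a kink and slide one end of its chord along the path. The slides $213$ and $231$ use only $M_{12}^\pm,M_{23}^\pm$. They let the moving end cross $\nearrow$ when it is the lower end, and $\searrow$ when it is the higher end. Each reverses the order of the two ends.

We can also reverse that order without advancing: insert a suitable kink just ahead, cross its corner, and remove it. Hence all these chords are available, with either order.

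*The other MP moves.* Lemma 3.1 now applies. Its last lune and $M_{12}^-$ give $M_{04}^+$ by exchange, so its mirror applies as well. This gives all MP moves except $M_{02}^\pm,M_{24}^\pm$.

The 2-sides of $M_{02}^\pm$ are the paths $032$ and $230$ around $14$. Join their two $m$-sides by a chord, with the end on side 2 the higher one. Slide the other end to side 0. This slide has ranks $302$ or $320$, so it uses only $M_{03}^\pm,M_{23}^\pm$. Exchange with $M_{14}^\mp$ gives $M_{02}^\pm$, and reversal gives $M_{24}^\pm$.

Finally, take two closed normal o-graphs of the same combed manifold. After one kink, each admits an MP move. By [BP1, Theorem 1.4.1] and [BP2, §3], as stated in §1.2, they are then related by MP moves. Conversely, the six moves are instances of the twenty, so they preserve the combed manifold. ∎
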